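\documentclass[12pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BH}{\mathbb{H}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\symtwo}{\operatorname{sym}^{2}}

\title[Hecke eigenforms on horocycles]{A simple proof of the horocycle bound for Hecke eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound of Siu and Soundararajan for the $L^2$-norm of a Hecke eigenform on a
horocycle. Their estimate for $L(1,\symtwo f)$ is replaced by a positivity argument, which needs only the
sign of $L(s,\symtwo f)$ at one real point.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The Quantum Unique Ergodicity conjecture of Rudnick and Sarnak \cite{RS} predicts that
eigenfunctions of high energy spread their mass evenly. On the modular surface $X=SL_2(\BZ)\backslash\BH$
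it was proved for Hecke--Maass forms by Lindenstrauss \cite{Lin} and Soundararajan \cite{Sou}.
Equidistribution says little about sets of measure zero, and Sarnak \cite{Sar} asked how large an
eigenfunction can be along a curve such as a closed horocycle. For Maass forms this question is studied by
Ghosh, Reznikov and Sarnak \cite{GRS}.

Here we consider a holomorphic cuspidal Hecke eigenform $f$ of weight $k$ for $SL_2(\BZ)$, scaled so that
$\mu_f=y^k|f(z)|^2\frac{dx\,dy}{y^2}$ is a probability measure on $X$. Holowinsky and Soundararajan
\cite{HS} showed that $\mu_f$ equidistributes as $k\to\infty$. The mass of $f$ on the horocycle of height
$y$ is
$$
H(y)=\int_0^1 y^k|f(x+iy)|^2\,dx,
$$
and the purpose of this note is to simplify the proof of the following result of Siu and Soundararajan
\cite{SS}.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is a constant $C(\delta)$ such that $H(y)\le C(\delta)$ for all $f$ as above and
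all $1/k\le y\le k^{1/2-\delta}$.
\end{theorem}

The proof in \cite{SS} compares two quantities with the same Euler product: a short sum of squares of Hecke
eigenvalues, and the normalizing factor $L(1,\symtwo f)$. The first comparison is Shiu's theorem
\cite{Shiu}. The second uses an explicit formula, the zero-free region, and a log-free zero-density
estimate. One can trade the density estimate for the Hadamard factorization, as in the classical argument of
\cite[Theorem 11.4]{MV}, and Zenz \cite[Lemma 3.1]{Zenz} has recently done so for Maass forms. This is the
shortest earlier route that we know, and it still has to locate the complex zeros and estimate a sum over
them.

We compare the horocycle with other horocycles instead, and show that in the range of the theorem
\begin{equation}\label{eq:plan}
H(y)\ \ll_\delta\ \frac1{\log k}\int_1^k H(v)\,\frac{dv}{v}\ \ll\ 1.
\end{equation}
The first inequality is homogeneous in $f$, so the normalizing factor plays no part in it. The second holds
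because a theta series is positive, while the Rankin--Selberg integral of $f$ is negative just to the left
of $s=1$. Thus the value $L(1,\symtwo f)$ is never estimated, and complex zeros do not appear. We retain two
deep inputs of \cite{SS}, namely Deligne's bound and the exclusion of a real zero near $1$ by Goldfeld,
Hoffstein and Lieman. The short interval estimate that we need is proved directly from the basic upper bound
sieve.

The positivity argument is modeled on Hecke's conditional lower bound for class numbers (see \cite{Lan}) and
its refinement by Mahler \cite{Mah}, with $\mu_f$ in place of the Heegner points. Hoffstein and Lockhart
\cite{HL} use a related argument to bound $L(1,\symtwo f)$ from below. Our short interval estimate is a
variant of Shiu's theorem, with a logarithmic mean on the right as in Nair and Tenenbaum \cite{NT}. Its proof
is a condensed form of the method of those papers, which goes back to Erd\H{o}s \cite{Erd}. Like \cite{SS},
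we lose constant factors, and so obtain nothing towards Young's conjecture \cite[Conjecture 1.4]{You} that
$H(y)\to 3/\pi$ for fixed $y$.

\section{Preliminaries}

\noindent Implied constants in this section are absolute. Note that $k\ge 12$, and write
$$
f(z)=a_f\sum_{n=1}^\infty\lambda_f(n)n^{\frac{k-1}2}e^{2\pi inz},\qquad g(n)=\lambda_f(n)^2,
$$
where $\lambda_f(1)=1$. The function $g$ is multiplicative, and Deligne's bound \cite{Del} gives
$0\le g(n)\le d(n)^2$, with $d$ the divisor function. The symmetric square $L$-function is determined by
$$
\zeta(s)L(s,\symtwo f)=\zeta(2s)\sum_{n=1}^\infty\frac{g(n)}{n^s}\qquad(\operatorname{Re}s>1),
$$
and is entire by Shimura \cite{Shim}. We quote the following theorem of Goldfeld, Hoffstein and Lieman
\cite{GHL}. Their paper is written for Maass forms; the version for holomorphic forms of varying weight is
recorded in \cite[Section 2]{HS}.

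\begin{lemma}\label{lem:GHL}
There is an absolute constant $0<c\le1$ such that $L(s,\symtwo f)$ has no zero on the real segment
$1-c/\log k\le s\le 1$.
\end{lemma}

Let $\phi(\xi)=\xi^{k-1}e^{-\xi}/\Gamma(k)$ be the gamma density on $(0,\infty)$. It has integral $1$, mean
$k$ and variance $k$. With $\kappa=|a_f|^2\Gamma(k)(4\pi)^{-k}$, Parseval's identity reads
\begin{equation}\label{eq:parseval}
H(y)=\kappa\sum_{n=1}^\infty g(n)\,4\pi y\,\phi(4\pi ny).
\end{equation}

We also recall two classical formulas for the Eisenstein series
$$
E(z,s)=\int_0^\infty\theta_z(t)\,t^s\,\frac{dt}t\quad(\operatorname{Re}s>1),\qquad\text{where}\quad
\theta_z(t)=\sum_{(m,n)\in\BZ^2\setminus\{(0,0)\}}e^{-\pi t|mz+n|^2/y}.
$$
Poisson summation gives $1+\theta_z(t)=t^{-1}(1+\theta_z(1/t))$. Splitting the integral at $t=1$ therefore
gives the meromorphic continuation
\begin{equation}\label{eq:theta}
E(z,s)+\frac1{s(1-s)}=\int_1^\infty\theta_z(t)\,(t^s+t^{1-s})\,\frac{dt}t.
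\end{equation}
Rankin--Selberg unfolding (see \cite[Chapter 13]{Iwa}) gives
\begin{equation}\label{eq:RS}
\int_XE(z,s)\,d\mu_f=2|a_f|^2\,\frac{\Gamma(s)\Gamma(s+k-1)}{\pi^s(4\pi)^{s+k-1}}\,\zeta(s)L(s,\symtwo f).
\end{equation}
Since $f$ decays exponentially in the cusp, \eqref{eq:RS} remains valid for $0<s<1$ by analytic
continuation.

Our main lemma contains the second inequality of \eqref{eq:plan}.

\begin{lemma}\label{lem:mean}
We have
$$
\kappa\sum_{n\le k/(8\pi)}\frac{g(n)}n\ \ll\ \int_1^kH(v)\,\frac{dv}v\ \ll\ \log k.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:parseval}, the integral equals
$$
\kappa\sum_{n=1}^\infty\frac{g(n)}n\int_{4\pi n}^{4\pi nk}\phi(\xi)\,d\xi.
$$
If $n\le k/(8\pi)$, the inner range contains $[k/2,3k/2]$, where $\phi$ has mass at least $1-4/k\ge 2/3$ by
Chebyshev's inequality. This proves the first bound.

Now put $\beta=1-c/\log k$, so that $1/2<\beta<1$. As $L(s,\symtwo f)$ is positive for $s>1$,
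Lemma~\ref{lem:GHL} shows that $L(\beta,\symtwo f)>0$. But $\zeta(\beta)<0$, and so \eqref{eq:RS} is negative
at $s=\beta$. Integrating \eqref{eq:theta} against the probability measure $\mu_f$, we find that
$$
\int_X\int_1^\infty\theta_z(t)\,t^\beta\,\frac{dt}t\,d\mu_f\le\frac1{\beta(1-\beta)}\ll\log k.
$$
The integrand is positive, so we may keep just the region $0\le x<1$, $1<y\le k$, which embeds in $X$. There
the term $(m,n)=(0,1)$ of $\theta_z$ shows that the inner integral is at least
$$
\int_y^{2y}e^{-\pi t/y}\,t^\beta\,\frac{dt}t\gg y^\beta\ge e^{-c}y.
$$
The integral of $y\,d\mu_f$ over this region is $\int_1^kH(v)\,dv/v$, and the second bound follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\noindent From now on implied constants may depend on $\delta$, and we may suppose that $\delta<1/2$. Set
$$
h=k^\delta,\qquad w=h^{1/3},\qquad S=\sum_{a\le w}\frac{g(a)}a\ge1.
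$$
Each weight has only finitely many eigenforms up to scalars, and for each of them $y^k|f(z)|^2$ is bounded.
So we may take $k$ large enough that $2\le w\le k/(8\pi)$. Fix $1/k\le y\le k^{1/2-\delta}$, and let
$\psi(t)=4\pi y\,\phi(4\pi yt)$. By \eqref{eq:parseval} and Lemma~\ref{lem:mean}, both \eqref{eq:plan} and the
theorem will follow from
\begin{equation}\label{eq:goal}
\sum_{n=1}^\infty g(n)\psi(n)\ll\frac S{\log k}.
\end{equation}

We first discard the terms with $n>k^6$. Taking $\xi=4\pi ny$ in $e^\xi\ge\xi^{k+2}/(k+2)!$ and using
$y\ge1/k$, we get
$$
\psi(n)=\frac{\xi^ke^{-\xi}}{n\,\Gamma(k)}\le\frac{k(k+1)(k+2)}{n\,\xi^2}\le\frac{k^5}{n^3}.
$$
Since $g(n)\le d(n)^2\le4n$, these terms contribute at most $4/k\ll S/\log k$.

For the other terms we use a bound in short intervals. It rests on the basic upper bound sieve (see
\cite[Theorem 3.6]{MV}): for any interval $J$ and any $2\le t\le|J|$,
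\begin{equation}\label{eq:sieve}
\#\{b\in J:\ b\text{ has no prime factor less than }t\}\ll\frac{|J|}{\log t}.
\end{equation}

\begin{lemma}\label{lem:short}
For every interval $I$ of length $h$ we have
$$
\sum_{\substack{n\in I\\ 1\le n\le k^6}}g(n)\ll\frac{hS}{\log k}.
$$
\end{lemma}

\begin{proof}
Multiply together the prime factors of $n$ that are at most $w$, one at a time, in increasing order and with
multiplicity. Stop as soon as the product exceeds $w$.

If it never does, then $n=ab$ with $a\le w$ and all prime factors of $b$ larger than $w$. There are at most
$18/\delta$ such factors, so $g(n)=g(a)g(b)\ll g(a)$. By \eqref{eq:sieve}, each $a$ allows
$\ll h/(a\log w)$ values of $b$. These $n$ therefore contribute $\ll hS/\log w$.

Otherwise we stop at a prime $p\le w$, and
$$
n=ap^\nu b,\qquad \nu\ge1,\qquad a\le w<ap^\nu\le w^2,
$$
where the prime factors of $a$ are less than $p$ and those of $b$ are at least $p$. We apply Rankin's trick
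with the exponent
$$
\alpha=\alpha(p)=\min\Big(\frac12,\ \frac{60}{\delta\log p}\Big).
$$
This choice ensures that $d(b)^2\ll w^{\alpha/2}$. Indeed, if $\alpha=1/2$ this is the divisor bound, and if
not then $d(b)^2\le4^{6\log k/\log p}\le k^{10/\log p}=w^{\alpha/2}$. As $ap^\nu>w$, it follows that
$$
g(n)\le g(a)(\nu+1)^2d(b)^2\ll g(a)(\nu+1)^2(ap^\nu)^\alpha w^{-\alpha/2}.
$$
Given $a$, $p$ and $\nu$, the number $b$ lies in an interval of length $h/(ap^\nu)\ge w\ge p$, so by
\eqref{eq:sieve} it takes $\ll h/(ap^\nu\log p)$ values. Hence the contribution of these $n$ is
\begin{equation}\label{eq:rankin}
\ll h\sum_{p\le w}\frac{w^{-\alpha/2}}{\log p}\ \sum_{\nu\ge1}\frac{(\nu+1)^2}{p^{\nu(1-\alpha)}}
\sum_{\substack{a\le w\\ \ell\mid a\,\Rightarrow\,\ell<p}}\frac{g(a)}{a}\,a^\alpha,
\end{equation}
where $\ell$ denotes a prime.

For $\ell\le p$ we have $\ell^\alpha\ll1$ and $\ell^{1-\alpha}\ge\sqrt2$, whence
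\begin{equation}\label{eq:local}
\sum_{\nu\ge1}\frac{(\nu+1)^3}{\ell^{\nu(1-\alpha)}}\ll\frac1\ell.
\end{equation}
In particular the sum over $\nu$ in \eqref{eq:rankin} is $\ll1/p$. In the sum over $a$, insert the identity
$$
a^\alpha=\sum_{\substack{uv=a\\ (u,v)=1}}\ \prod_{\ell^\nu\|v}(\ell^{\nu\alpha}-1)
$$
and write $g(a)=g(u)g(v)$. Summing over $u\le w$ and over $v$ independently, we see that the sum over $a$ is
at most
$$
S\prod_{\ell<p}\Big(1+\sum_{\nu\ge1}\frac{g(\ell^\nu)(\ell^{\nu\alpha}-1)}{\ell^\nu}\Big)
\le S\exp\Big(O\Big(\alpha\sum_{\ell<p}\frac{\log\ell}\ell\Big)\Big)\ll S.
$$
Here we used $\ell^{\nu\alpha}-1\le\nu\alpha\,\ell^{\nu\alpha}\log\ell$ with \eqref{eq:local}, and then
Mertens' bound $\sum_{\ell\le t}(\log\ell)/\ell\ll\log t$. Finally
$w^{-\alpha/2}\ll(\alpha\log w)^{-2}\ll(\log p/\log w)^2$, so that \eqref{eq:rankin} is
$$
\ll\frac{hS}{(\log w)^2}\sum_{p\le w}\frac{\log p}p\ll\frac{hS}{\log w}.
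$$
Since $\log w=\frac\delta3\log k$, the lemma follows.
\end{proof}

The function $\psi$ has integral $1$. It increases to its maximum $4\pi y\,\phi(k-1)$ and then decreases, so
Stirling's formula and the hypothesis $y\le k^{1/2-\delta}$ give
$$
\int_0^\infty|\psi'(t)|\,dt=8\pi y\,\phi(k-1)\ll\frac y{\sqrt k}\le\frac1h.
$$
Cut $(0,\infty)$ into consecutive intervals $I$ of length $h$. On each of them
$h\sup_I\psi\le\int_I\psi+h\int_I|\psi'|$, and so Lemma~\ref{lem:short} yields
$$
\sum_{n\le k^6}g(n)\psi(n)\ll\frac S{\log k}\Big(\int_0^\infty\psi(t)\,dt+h\int_0^\infty|\psi'(t)|\,dt\Big)
\ll\frac S{\log k}.
$$
This establishes \eqref{eq:goal}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
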